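\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\rO}{\mathrm O}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Symplectic groups and Artin invariants]{Finite Symplectic Groups of Supersingular K3 Surfaces of Each Artin Invariant in Characteristic Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

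\begin{abstract}
Wang--Zheng showed that a finite group of symplectic automorphisms of a supersingular K3 surface in characteristic $3$ has Sylow $3$-subgroups of order at most $3^{14}$. Ohashi--Sch\"utt classified these groups for Artin invariant $1$. We classify them for each of the Artin invariants $2,\dots,10$. In particular, we find the optimal bound for the Sylow $3$-subgroups for every Artin invariant. Two of the maximal groups, $3^3{:}2^2$ for Artin invariant $3$ and $Q_{12}$ for Artin invariant $4$, act only with coinvariant lattices that have no primitive embedding into the Leech lattice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite groups of symplectic automorphisms of complex K3 surfaces were determined by Mukai \cite{Muk88}. In characteristic $p$, Dolgachev--Keum \cite{DK09} proved that such a group embeds in the Mathieu group $M_{23}$ if its order is prime to $p$, and that wild groups, those of order divisible by $p$, occur only for $p\le 11$. Ohashi--Sch\"utt \cite{OS24} classified the groups acting on the supersingular K3 surface of Artin invariant $1$. To reach the other Artin invariants, Wang--Zheng \cite{WZ24} introduced $p$-root pairs. With them they bounded the exponent $\nu_p(G)$ of $p$ in $|G|$ by $1,3,6,14$ for $p=11,7,5,3$ respectively. Recently the wild groups have been classified, for each Artin invariant and each height, by Wang--Zheng \cite{WZ26} for $p=7$ and by Nukui \cite{Nuk26} for $p=5$.

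In this paper we settle the supersingular case for $p=3$, where the Sylow $p$-subgroups are much larger.

We first fix notation. The ground field is algebraically closed of characteristic $3$. The Artin invariant of a supersingular K3 surface $X$ is the integer $1\le\sigma\le10$ with $\det\NS(X)=-3^{2\sigma}$. If $G$ acts on a lattice $L$, the coinvariant lattice $L_G$ is the orthogonal complement of the invariant lattice $L^G$. We write $C_n$, $D_n$, $Q_n$ for the cyclic, dihedral and dicyclic groups of order $n$, and $p^n$ for an elementary abelian group. We put $\fS_{m,n}=\fS_m\times\fS_n$ and $\fA_{m,n}=\fS_{m,n}\cap\fA_{m+n}$. In $3^3{:}2^2$, the group $2^2$ acts on $\BF_3^3$ by even sign changes. The other extensions below are groups from the table of H\"ohn--Mason \cite{HM16}; see Appendix~\ref{appendix} and \S\ref{subsec:unitary}.

\begin{theorem}\label{thm:main}
Let $X$ be a supersingular K3 surface in characteristic $3$ with Artin invariant $\sigma$. A finite group acts faithfully and symplectically on $X$ if and only if it is isomorphic to a subgroup of a group in row $\sigma$ of the following table.
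\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
\sigma&\text{groups}\\ \hline
1&\PSU_4(3),\quad 2^2.\fA_{4,4},\quad 2^4{:}\fS_{3,3}\\
2&3^4{:}\fA_6,\quad 3^{1+4}{:}Q_8,\quad \fA_{4,4},\quad 4^2.\fA_4,\quad Q_8*Q_8,\quad 7{:}3\\
3&3^{1+4}{:}4,\quad 3^3{:}2^2,\quad \fA_{4,3},\quad 2^4{:}3\\
4&3^{1+4}{:}2,\quad Q_{12},\quad D_{12},\quad \fA_4,\quad 2^3\\
5&\fA_{3,3}\\
6&\fS_3\\
7,8&C_3\\
9,10&1
\end{array}
\]
\end{theorem}

The first row is the theorem of Ohashi--Sch\"utt, which we use. The table turns the estimate $\nu_3(G)\le14$ of \cite[Proposition 6.8]{WZ24} into an exact result.

\begin{corollary}
For $\sigma=1,\dots,10$, the largest value of $\nu_3(G)$ for a finite group $G$ of symplectic automorphisms of $X$ is $6,6,5,5,2,1,1,1,0,0$ respectively.
\end{corollary}

In characteristics $5$ and $7$, every maximal group is realized by a primitive sublattice of the Leech lattice. The exceptional lattice found by Nukui carries only $C_5$. Characteristic $3$ behaves differently.

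\begin{proposition}\label{prop:nonleech}
Let $G$ be a finite group of symplectic automorphisms of $X$.
\begin{enumerate}
\item If $\NS(X)_G$ has no primitive embedding into the N\'eron--Severi lattice of Artin invariant $1$, then $G$ embeds in $3^4{:}\fA_6$ or in $3^{1+4}{:}Q_8$.
\item If $(\sigma,G)$ is $(3,\,3^3{:}2^2)$ or $(4,\,Q_{12})$, then $\NS(X)_G$ has no primitive embedding into the negative definite Leech lattice.
\end{enumerate}
\end{proposition}

We classify groups, and not their actions up to conjugacy. Surfaces of finite height are not treated.

Let us describe the proof and its relation to earlier work. The translation into lattice theory is taken from \cite{WZ24}. Its existence half rests on the crystalline Torelli theorem of Ogus \cite{Ogu83}, which in characteristic $3$ is due to Bragg--Lieblich \cite{BL18}. We first read off from the reduction of a lattice modulo $3$ the largest Artin invariant for which it occurs. For tame groups in characteristic $7$ such a criterion appears in \cite{WZ26}, and our Lemma~\ref{lem:length} is modelled on \cite[Lemma 2.3]{WZ26}. We then pass to overlattices and study their roots, which is the idea behind $p$-root pairs. We use only overlattices of index $3$, but we compare all of them at once. The lattices that arise are instances of Construction~B (see \cite{LS21}), and the estimate in Lemma~\ref{lem:cross} has an analogue for $A_4^5$ in \cite[Lemma 3.3]{Nuk26}. This places every group inside a group of the first row. Finally, we bound the Artin invariant for a short list of small groups, and these bounds cut out the other rows.

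\medskip
\noindent\textbf{Structure of the paper}: \S\ref{sec:lattice} contains the lattice-theoretic tools, and \S\ref{sec:descent} treats overlattices of index $3$. The small groups are handled in \S\ref{sec:small}. In \S\ref{sec:proof} we construct the two exceptional actions and prove Theorem~\ref{thm:main} and Proposition~\ref{prop:nonleech}. Appendix~\ref{appendix} lists the H\"ohn--Mason pairs that we need.

\section{Lattice-Theoretical Results}\label{sec:lattice}

\subsection{Admissible Groups}
All lattices are even and nondegenerate, and $A_L=L^\vee/L$ is the discriminant group of $L$. We use the gluing theory of \cite{Nik79}. From now on we reverse the sign of the intersection form. Thus a root is a vector of norm $2$, and root lattices and the Leech lattice $\Lambda$ are positive definite. The hyperbolic plane is denoted by $U$.

A lattice $L$ is $3$-elementary if $3A_L=0$. Such a lattice of signature $(n,1)$ with $n\ge2$ is determined by its rank and determinant \cite[\S1]{RS81}. The N\'eron--Severi lattice of Artin invariant $\sigma$ becomes the lattice $N_\sigma$ of signature $(21,1)$ with $A_{N_\sigma}\cong\BF_3^{2\sigma}$. The quadratic space $A_{N_\sigma}$ is non-split, that is, not a sum of hyperbolic planes \cite[Corollary 2.15]{WZ24}. If $\sigma\ge2$, it contains a hyperbolic plane and is spanned by isotropic vectors, and each isotropic line defines an overlattice isomorphic to $N_{\sigma-1}$.

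\begin{definition}
A finite subgroup $G\le\rO(L)$ is \emph{admissible} if it acts trivially on $A_L$ and $L_G$ is positive definite, rootless and of rank at most $21$. We call $\rk G=\rk L_G$ the \emph{rank} of $G$ and put $V_G=L_G\otimes\BQ$. For an element $g$ we write $L_g$, $V_g$, $\rk g$ for the objects attached to $\langle g\rangle$.
\end{definition}

Subgroups of admissible groups are admissible. An admissible group acts trivially on $A_{L_G}$, and it extends to an admissible group, with the same coinvariant lattice, on any lattice containing $L_G$ primitively \cite[Lemmas 2.11, 2.12]{WZ24}. Its \emph{saturation} $\widetilde G$ is the group of all isometries of $L_G$ that are trivial on $A_{L_G}$. We use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Proposition 1.1, Lemma 3.7]{WZ24})} A finite group acts faithfully and symplectically on a given supersingular K3 surface of Artin invariant $\sigma$ if and only if it is isomorphic to an admissible subgroup of $\rO(N_\sigma)$.
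\item \textup{(\cite{GHV12}, \cite[Corollary 4.19]{MM25}, \cite[Lemma 1.1]{Zhe25})} If $G$ is admissible and $A_{L_G}$ can be generated by $24-\rk G$ elements, then $L_G$ embeds primitively in $\Lambda$. Hence $(\widetilde G,L_G)$ is one of the $290$ pairs in \cite[Table 1]{HM16}.
\item \textup{(\cite[Theorem 1.2]{OS24}, \cite[Propositions 3.9, 3.10]{WZ24})} If $G$ is admissible on $L=N_1$, then $(\widetilde G,L_G)$ is one of the H\"ohn--Mason pairs listed for $p=3$ in \cite[Table 1]{WZ24}. The groups $G$ that occur are the subgroups of the groups in the first row of Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

We refer to H\"ohn--Mason pairs by their numbers. We call a lattice \emph{standard} if it embeds primitively in $N_1$, and an admissible group standard if its coinvariant lattice is.

\subsection{Reduction Modulo Three}
Let $\ell(L)$ be the dimension of the $3$-torsion $A_L[3]$. Multiplication by $3$ identifies $A_L[3]$ with the radical of $L/3L$. Let $\ol L$ be the quotient of $L/3L$ by its radical, and put
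\[
s(L)=\dim\ol L=\rk L-\ell(L).
\]
If $S\subset L$, then $\ol S$ embeds isometrically in $\ol L$. The space $\ol{N_\sigma}=N_\sigma/3N_\sigma^\vee$ has dimension $22-2\sigma$. It is non-split, being the discriminant form of $N_\sigma^\vee(3)\cong N_{11-\sigma}$. Hence $\ol{N_\sigma}\cong\ol{N_{\sigma+1}}\oplus\ol U$. We define $\sigma(S)$ to be the largest $\sigma\le10$ such that $\ol S$ embeds in $\ol{N_\sigma}$.

For a primitive sublattice $S$ of $N=N_\sigma$ we put
\[
A(S)=(N^\vee\cap S_\BQ)/S .
\]
This is a subgroup both of $A_N$ and of $A_S[3]$, compatibly with the bilinear forms.

\begin{lemma}\label{lem:move}
Let $S$ be a primitive sublattice of $N=N_\sigma$, and let $T=S^\perp$.
\begin{enumerate}
\item We have $\sigma\le\sigma(S)$. If $\sigma<\sigma(S)$, then $S$ embeds primitively in $N_{\sigma+1}$.
\item Let $\sigma\ge2$. If $A(S)\ne A_N$, or if $\ol T$ contains a hyperbolic plane, then $S$ embeds primitively in $N_{\sigma-1}$.
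\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequality is clear. Suppose it is strict, and let $B$ be the image of $S$ in $\ol N$. Then $B^\perp$ contains a nonzero isotropic vector. This is obvious if $B$ is degenerate, and follows from Witt's theorem if $B\cong\ol S$. Lift the vector to $u\in N$ and put
\begin{equation}\label{eq:sub}
N'=\{v\in N\mid (v,u)\in3\BZ\},\qquad\text{so that}\quad N'^\vee=N^\vee+\BZ\tfrac u3 .
\end{equation}
Then $N'$ has index $3$ in $N$ and contains $S$ and $3N'^\vee$. Hence $N'\cong N_{\sigma+1}$.

(2) If $A(S)\neq A_N$, some isotropic line is not contained in $A(S)$, and $S$ stays primitive in the corresponding overlattice. In the second case, Hensel's lemma gives $N\otimes\BZ_3=(U\otimes\BZ_3)\oplus F$ with $S\subset F$ and $A_F=A_N$. Replace $U$ by its sublattice $U(3)$, and glue $A_{U(3)}$ to a hyperbolic plane in $A_F$. The resulting $\BZ_3$-lattice contains $F$ primitively and has discriminant group $\BF_3^{2\sigma-2}$. The lattice in $N_\BQ$ that agrees with it at $3$, and with $N$ at all other primes, is the required copy of $N_{\sigma-1}$.
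\end{proof}

So a standard lattice $S$ embeds primitively in $N_\sigma$ exactly for $1\le\sigma\le\sigma(S)$. Table~\ref{table} in the appendix lists the standard saturated pairs with $\sigma(S)\ge2$. It includes all standard saturated pairs of rank at most $17$.

\begin{proposition}\label{prop:standard}
A primitive sublattice $S\subset N_\sigma$ with $\ell(S)\le\sigma+1$ is standard.
\end{proposition}

\begin{proof}
Suppose not. Embed $S$ primitively in $N=N_{\sigma_0}$ with $\sigma_0\ge2$ minimal, and let $T=S^\perp$. By Lemma~\ref{lem:move}, $A(S)=A_N$ and $\ol T$ is anisotropic. The kernel of $S/3S\to\ol N$ is isomorphic to $A(S)$. So the image $B$ has dimension $\rk S-2\sigma_0$, and its radical has dimension $t=\ell(S)-2\sigma_0$.

The map $T/3T\to\ol N$ is injective. Indeed, if $y\in T\cap3N^\vee$, then the class of $y/3$ is orthogonal to $A(S)=A_N$, and hence is zero. By dimension, the image of $T$ is $B^\perp$. Therefore
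\[
\ol S\oplus\ol U^{\,t}\oplus\ol T\cong\ol N\cong\ol{N_\sigma}\oplus\ol U^{\,\sigma-\sigma_0}.
\]
Since $\ol S$ embeds in $\ol{N_\sigma}$, Witt cancellation gives $t\ge\sigma-\sigma_0$. Thus $\ell(S)\ge\sigma+\sigma_0\ge\sigma+2$, a contradiction.
\end{proof}

\subsection{Some Lemmas on Discriminant Groups}

\begin{lemma}\label{lem:glue}
Let $S\subset L$ be primitive, and suppose that the $3$-part $A$ of $A_S$ is killed by $3$. Let $H\subset A$ be the image of $L$ under orthogonal projection, and let $t=\dim H$. Let $P\le\rO(L)$ be a $3$-group that preserves $S$ and is trivial on $A_L$.
\begin{enumerate}
\item The space $\ol S\oplus\ol U^{\,t}$ embeds in $\ol L$.
\item We have $(h-1)A\subset H$ for $h\in P$, and the image of $P$ in $\rO(A)$ has order at most $3^{t(t-1)/2}$.
\item If $P$ is nontrivial on $A$, then $t\ge2$. If moreover $L=N_\sigma$, then $\sigma\le\sigma(S)-2$.
\end{enumerate}
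\end{lemma}

\begin{proof}
Over $\BZ_3$, write $S=S'\oplus S''$ with $S'$ unimodular and $S''=3S''^\vee$. Choose $v_1,\dots,v_t\in L$ orthogonal to $S'$ and mapping to a basis of $H$. Choose $y_j\in S''^\vee$ with $(y_j,v_i)\equiv\delta_{ij}/3$ modulo $\BZ_3$. Modulo $3$, the vectors $3y_j$ span a totally isotropic space dual to the span of the $v_i$. This proves (1).

The inclusion in (2) holds because $L^\vee$ projects onto $S^\vee$ and $(h-1)L^\vee\subset L$. Hence the Cayley transform $h\mapsto(h-1)(h+1)^{-1}$ injects the image of $P$ into the space of skew-adjoint endomorphisms of $A$ with values in $H$. This space is $\wedge^2H$. Part (3) follows from (1), (2) and Witt cancellation.
\end{proof}

For $G$ admissible on $L$, let $\rad(G)\subset L/3L$ be the radical of $L_G/3L_G$. It has dimension $\ell(L_G)$, and $G$ acts trivially on it.

\begin{lemma}\label{lem:length}
Let $G$ be admissible on $L$.
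\begin{enumerate}
\item If $G'\le G$ has index prime to $3$, then $\rad(G)\subset\rad(G')$.
\item If $O$ is a normal subgroup of $G$ of order prime to $3$, then
\[
\ell(L_G)\le\tfrac12(\rk G-\rk O),\qquad s(L_G)\ge\tfrac12(\rk G+\rk O).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After a primitive embedding we may assume that $L$ is unimodular. Then the images of $L^G$ and $L_G$ in $L/3L$ are orthogonal complements, so they have the same radical. Let $y\in L^G$ satisfy $(y,L^G)\subset3\BZ$. For $v\in L^{G'}$ we get
\[
[G:G']\,(y,v)=\Big(y,\sum_{g\in G/G'}gv\Big)\in3\BZ .
\]
This proves (1).

For (2), we may assume by (1) that $G=OP$ with $P$ a $3$-group. The lattice $F=(L_G)^O$ has rank $\rk G-\rk O$, and $\rad(G)\subset(F/3F)^P$. Filter $F$ by primitive $P$-sublattices with rationally irreducible quotients. These quotients are nontrivial representations, as $F^P=0$. On each of them, a central element of order $3$ in the image of $P$ has no nonzero fixed vector. It makes the quotient a free $\BZ[\zeta_3]$-module, so it fixes a subspace of half the dimension modulo $3$. Hence $\dim(F/3F)^P\le\frac12\rk F$.
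\end{proof}

\begin{corollary}\label{cor:normal}
Let $G$ be admissible on $N_\sigma$, and let $O$ be a normal subgroup of order prime to $3$. Then $G$ is standard in each of the following cases:
\begin{enumerate}
\item $O=G$;
\item $O$ is not isomorphic to $1$, $C_2$ or $2^2$;
\item $O\cong2^2$ and $\sigma\ge3$;
\item $O\cong C_2$ and $\sigma\ge5$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $\sigma\ge2$. We apply Lemma~\ref{lem:length}(2) and Proposition~\ref{prop:standard}. In case (1) we have $\ell=0$. So $O$ is always standard, and Table~\ref{table} gives $\rk O\ge14,12,8$ in cases (2), (3), (4). Hence $\ell\le3,4,6$ respectively.
\end{proof}

In particular an involution has rank $8$, since no.~2 is the only nonzero $2$-elementary lattice in \cite[Table 1]{WZ24}.

\begin{lemma}\label{lem:three}
Let $G$ be admissible on $L$, and let $g\in G$ have order $3$.
\begin{enumerate}
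\item The lattice $L_g$ is $3$-elementary, $\ell(L_g)\le\frac12\rk g$, and $\rk g\in\{12,16,18,20\}$. If $\rk g=12$, then $L_g$ is no.~4, with $\ell=6$ and saturation $C_3$. If $\rk g=18$ and $\ell(L_g)\le6$, then $L_g$ is no.~35, with $\ell=5$ and saturation $3^{1+4}{:}2$.
\item If $L$ is $3$-elementary, so is $L^g$.
\item If $\rk g=12$, then a $3$-element of $G$ that commutes with $g$ and is trivial on $A_{L_g}$ is a power of $g$.
\item A subgroup $E\cong3^2$ of $G$ has rank at least $16$ and contains an element of rank $12$. If $\rk E=16$, then $L_E$ is no.~15. In that case $\ell(L_E)=5$, the saturation is $\fA_{3,3}$, and $A_{L_E}[3]$ modulo its radical is split of dimension $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $A_{L_g}$ is a quotient of $L_g^\vee/(g-1)L_g^\vee\cong\BF_3^{(\rk g)/2}$. So Theorem~\ref{thm:known}(2) applies if $\rk g\le16$, and also if $\rk g=18$ and $\ell\le6$. The nonzero $3$-elementary coinvariant lattices of rank at most $18$ in \cite[Table 1]{HM16} are nos.~4, 22, 35, of ranks $12,16,18$.

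(2) The lattice $(L^g)^\vee$ consists of the vectors $\frac13(y+gy+g^2y)$ with $y\in L^\vee$, and $y+gy+g^2y\equiv3y\equiv0$ modulo $L$.

(3) For such an element $h$, some $hg^i$ is trivial on $L_g$ by (1). It then has rank at most $9$, so it is trivial by (1) again.

(4) The ranks of the four subgroups of order $3$ add up to $3\rk E\le63$. With (1), this gives the first assertion. Let $\rk E=16$, and let $g\in E$ have rank $12$. By (3) and Lemma~\ref{lem:glue} for $L_g\subset L_E$, we have $s(L_E)\ge6+4$, so $\ell(L_E)\le6$. As $A_{L_E}$ is killed by $|E|$, Theorem~\ref{thm:known}(2) applies. The only pair of rank $16$ with group order divisible by $9$ is no.~15, with symbol $3^{+4}9^{-1}$.
\end{proof}

\section{Overlattices of Index Three}\label{sec:descent}

The aim of this section is the following statement.

\begin{proposition}\label{prop:descent}
Let $G$ be admissible on $N_\sigma$. There is an isomorphism from $G$ to an admissible subgroup of $\rO(N_1)$ that does not increase the rank of any element of order $3$.
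\end{proposition}

\subsection{Triangles}
Let $G$ be admissible on a lattice $L$. Let $e\in A_L$ be isotropic of order $3$. We view $e$ as a coset in $L^\vee$ and form the overlattice $M=L\cup e\cup(-e)$. Let $\Delta_e$ be the set of vectors of norm $2$ in $e\cap V_G$. It is $G$-stable, and $\pm\Delta_e$ is the set of roots of $M_G$. Let $W_e$ be the Weyl group of these roots, and put $K_e=G\cap W_e$. This is a normal subgroup of $G$.

A \emph{triangle} is a set of three roots with sum zero. It spans a lattice $A_2$. An isometry \emph{rotates} a triangle if it permutes the three roots in a $3$-cycle.

\begin{lemma}\label{lem:triangle}
\leavevmode
\begin{enumerate}
\item The set $\Delta_e$ is a union of mutually orthogonal triangles. An element of $K_e$ rotates some of them and fixes the others pointwise.
\item There is a homomorphism $\varphi\colon G\to\rO(M)$ with kernel $K_e$ and admissible image. If $g$ has order $3$ and rotates exactly $n$ triangles, then $\rk\varphi(g)=\rk g-2n$, and $\varphi(g)$ is trivial on each triangle stabilized by $g$.
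\item An element of order $3$ and rank $12$ that rotates a triangle lies in $K_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For distinct $a,b\in\Delta_e$, the vector $a-b\in L_G$ is not a root, and $b\ne-a$. So $(a,b)\in\{0,-1\}$. Since $\sum_{g\in G}ga=0$, each $a\in\Delta_e$ has a partner $b$ with $(a,b)=-1$, and then $c=-a-b\in\Delta_e$. Any other element of $\Delta_e$ has nonpositive products with $a,b,c$ that add up to zero, so it is orthogonal to them. The stabilizer of a triangle in $W(A_2)$ is the rotation subgroup.

(2) Let $\Gamma$ be the stabilizer in $W_eG$ of a Weyl vector of $\pm\Delta_e$. Then $W_eG=W_e\rtimes\Gamma$, and we let $\varphi$ be the projection to $\Gamma$. Both $W_e$ and $G$ are trivial on $A_M$. The lattice $M_\Gamma\subset M_G$ is orthogonal to the Weyl vector, so it has no roots. Thus $\Gamma$ is admissible.

The elements $g$ and $\varphi(g)$ agree on $\Delta_e^\perp$ and permute the components $A_2$ in the same way. On a cycle of three components, each has a fixed space of dimension $2$. On a stable component, $\varphi(g)$ is a diagram automorphism of odd order, hence trivial. The formula follows.

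(3) Here $\rk\varphi(g)<12$, so $\varphi(g)=1$ by Lemma~\ref{lem:three}(1).
\end{proof}

\begin{lemma}\label{lem:cross}
Let $x\in L^\vee$ have class not orthogonal to $e$. The projection of $x$ to the plane of a triangle of $\Delta_e$ has norm in $\frac29+\frac23\BZ_{\ge0}$. If the norm is $\frac29$, the projection is $\epsilon a/3$ for a root $a$ of the triangle, where $\epsilon=\pm1$ depends only on the class of $x$.
\end{lemma}

\begin{proof}
We have $(x,a)\equiv-\epsilon/3$ modulo $\BZ$ for all $a\in\Delta_e$, with a fixed sign $\epsilon$. So the projection lies in $\epsilon a/3+A_2^\vee$. All norms in this coset are congruent to $\frac29$ modulo $\frac23\BZ$. The roots in $a+3A_2^\vee$ are the three roots of the triangle.
\end{proof}

\subsection{Comparing the Overlattices}
In this subsection $G$ is admissible on $N=N_\sigma$ with $\sigma\ge2$, and $e,f$ denote nonzero isotropic vectors of $A_N$.

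\begin{lemma}\label{lem:key}
Suppose that $K_e\ne1$ for all $e$. Then $G$ contains an element $g$ of order $3$ such that $N^g$ is $G$-stable and isomorphic to $U\oplus A_2$, $U\oplus E_8$ or $U\oplus E_6\oplus A_2$.
\end{lemma}

\begin{proof}
Let $1\ne g\in K_e$ rotate $n$ triangles, so that $\rk g=2n$. For $x$ as in Lemma~\ref{lem:cross}, the vector $gx-x\in N$ has norm in $\frac{2n}3+2\BZ$. Hence $3\mid n$, and $n\in\{6,9\}$ by Lemma~\ref{lem:three}(1). In particular every $\Delta_f$ has at least $18$ elements. We look for $g$ with $A(N_g)=A_N$. We shall use that every vector of $A_N$ outside $e^\perp$ becomes isotropic after adding a suitable multiple of $e$.

\smallskip
\emph{Case 1: some $g\in K_e$ rotates nine triangles.} Let $f\not\perp e$ and $b\in\Delta_f$. The space $V_G$ is positive definite and $b$ has norm $2$. By Lemma~\ref{lem:cross}, the set $\Delta_e$ therefore has exactly nine triangles, and $b=\frac\epsilon3(a_1+\dots+a_9)$ with one root $a_i$ from each. So $V_g$ is the span of $\Delta_e$ and is $G$-stable. Moreover $A(N_g)$ contains $e$ and all $f\not\perp e$, so $A(N_g)=A_N$.

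Let $R\cong A_2^9$ be spanned by $\Delta_e$. The elements of $\Delta_f$ are congruent modulo $N_g$, and by their shape they are distinct modulo $R$. Thus $[M_g:R]$ is a power of $3$ that is at least $18$. Hence $\det M_g\le3^3$ and $\det N_g\le3^5$.

\smallskip
\emph{Case 2: all nontrivial elements of all $K_e$ rotate six triangles.} Let $f\not\perp e$ and $1\ne g\in K_e$. By Lemma~\ref{lem:cross}, $g$ fixes no element of $\Delta_f$. If it stabilizes a triangle of $\Delta_f$, it rotates it, and so $g\in K_f$ by Lemma~\ref{lem:triangle}(3). Then $V_g$ is spanned by six triangles of $\Delta_e$, and also by six triangles of $\Delta_f$. A seventh triangle of $\Delta_f$ would be orthogonal to $V_g$, contrary to Lemma~\ref{lem:cross}. We have shown:
\begin{itemize}
\item[$(*)$] either $g$ stabilizes no triangle of $\Delta_f$, or $g\in K_f$ and $\Delta_f$ has exactly six triangles.
\end{itemize}

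Suppose that $K_f$ has order $3^d$ and moves $m$ triangles. Counting the pairs of an element and a triangle that it rotates gives $6(3^d-1)=2\cdot3^{d-1}m$. So $(d,m)=(1,6)$ or $(2,8)$. In the second case $g$ would permute these eight triangles and stabilize one, contradicting $(*)$. Hence all the groups $K_f$ have order $3$. Being normal, they generate an elementary abelian group $P$.

Fix $e$, and let $K_e=\langle g\rangle$. Then $P/K_e$ acts faithfully on the set of six triangles rotated by $g$. Indeed, if $h\in P$ stabilizes all six, then $\rk\varphi(h)\le21-12$, so $\varphi(h)=1$.

Suppose that $K_f\ne K_e$ for some $f\not\perp e$. By $(*)$, with $e$ and $f$ exchanged, any such $K_f$ permutes the six triangles freely. It therefore fixes a subspace of dimension $4$ in $V_g$, and $E=K_eK_f$ has rank $16$. A $3$-subgroup of $\fS_6$ has at most two subgroups of order $3$ that act freely, so at most two groups $E$ arise. For each of them $A(N_E)\ne A_N$, because by Lemma~\ref{lem:three}(4) the non-split space $A_N$ does not embed in $A_{N_E}[3]$. But each $A(N_E)$ contains $e$, and every $f\not\perp e$ lies in one of them. So $A_N$ is the union of $e^\perp$ and at most two other proper subspaces. This is impossible over $\BF_3$.

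Thus $K_f=K_e$ for all $f\not\perp e$. It follows that $A(N_g)=A_N$. Here $\det N_g=3^6$, and $V_g$ is $G$-stable because $K_e$ is normal.

\smallskip
In both cases $N$ and $N^\vee$ have the same projection $(N^g)^\vee$ to $N^g\otimes\BQ$. So $N_g\oplus N^g$ has index $|A_{N^g}|$ in $N$, which gives $\det N_g=3^{2\sigma}|A_{N^g}|$. The $3$-elementary lattice $N^g$ thus has signature $(3,1)$ and $|A_{N^g}|\le3$, or signature $(9,1)$ and $|A_{N^g}|\in\{1,9\}$. There is no even unimodular lattice of signature $(3,1)$, so $N^g$ is one of the three lattices stated.
\end{proof}

\begin{lemma}\label{lem:chamber}
Let $R$ be $A_2$, $E_8$ or $E_6\oplus A_2$. The isometries of $U\oplus R$ that preserve a given Weyl chamber fix a common copy of $U$ pointwise.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be an isotropic basis of $U$ with $(u_1,u_2)=-1$. Vinberg's algorithm \cite{Vin75}, started at $u_1+u_2$, gives a chamber with the following simple roots: $u_2-u_1$, the simple roots of $R$, and $u_1-\vartheta$ for the highest root $\vartheta$ of each component of $R$.

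Any further simple root $r=yu_1+du_2+v$, with $v\in R$, would have nonpositive products with these. Then $y\ge d>0$, and $-v/d$ lies in the fundamental alcove of $R$. The largest norm in this alcove is $\frac23$, $1$ or $\frac43+\frac23$ respectively. So $(r,r)\le2d^2-2dy\le0$, which is absurd.

For $R=E_8$ the resulting diagram has no symmetry. In the other cases $u_1$ is the sum of the roots in the unique cycle of the diagram, and $u_2-u_1$ is the only simple root not orthogonal to $u_1$. So every symmetry fixes $u_1$ and $u_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
By induction it is enough to pass from $N=N_\sigma$ to $N_{\sigma-1}$. If $K_e=1$ for some $e$, we use Lemma~\ref{lem:triangle}(2). Otherwise take $g$ as in Lemma~\ref{lem:key}. Since $N_G$ is rootless, $N^G$ contains a vector of negative norm that is orthogonal to no root. So $G$ preserves a Weyl chamber of $N^g$, and $U\subset N^G$ by Lemma~\ref{lem:chamber}. Now $N_G$ embeds primitively in $N_{\sigma-1}$ by Lemma~\ref{lem:move}(2).
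\end{proof}

\section{Upper Bounds for the Artin Invariant}\label{sec:small}

In the groups $3^2{:}4$ and $3^2{:}D_8$ below, the action on $3^2$ is faithful.

\begin{proposition}\label{prop:small}
Let $G$ be admissible on $N=N_\sigma$.
\begin{enumerate}
\item If $G$ is $C_3$, $C_2$ or $3^2$, then $\sigma\le8$, $6$ or $5$ respectively.
\item If $G$ is $C_6$, or has order $4$ or $27$, then $\sigma\le4$.
\item If $G$ is $3^2{:}4$ or $\fS_{3,3}$, then $\sigma\le3$.
\item If $G$ is $C_5$, $Q_8$, $C_9$, $C_{12}$, $3^2{:}D_8$, $C_3\times C_6$ or $3^4$, then $\sigma\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we assume that the bound fails. If $G$ is then standard, its saturation appears in Table~\ref{table} with $\sigma(S)\ge\sigma$.

\smallskip
\emph{Step 1: $C_3$, $C_6$, $C_{12}$ and the groups of order prime to $3$.} For $C_3$, Lemma~\ref{lem:three}(1) gives $22-2\sigma\ge s(N_G)\ge6$. The other groups are standard by Corollary~\ref{cor:normal}, and the table excludes all of them except possibly $C_{12}$. For $C_{12}$, Lemma~\ref{lem:length}(2) gives $16\ge s(N_G)\ge\frac12(\rk G+14)$, so $\rk G\le18$. No group in the table with rank at most $18$ and $\sigma(S)\ge3$ has an element of order $12$.

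\smallskip
\emph{Step 2: $G=\langle h\rangle\cong C_9$.} The elements of order $9$ in $\rO(\Lambda)$ have Frame shapes $1^{-3}9^3$, $3^{-1}9^3$ and $1^33^{-2}9^3$ \cite[Table I]{Kon85}. So a standard element of order $9$ has rank $20$, and its cube has rank $18$. By Proposition~\ref{prop:descent}, $\rk h^3\ge18$. Hence the characteristic polynomial of $h$ on $N_h$ is $\Phi_9^3$ or $\Phi_9^3\Phi_3$, where $\Phi_n$ is the cyclotomic polynomial. Evaluating at $1$ gives $|A_{N_h}|\le3^4$. As $\sigma\ge3$, Proposition~\ref{prop:standard} shows that $G$ is standard, hence of rank $20$. But the pairs with $\sigma(S)\ge3$ have rank at most $19$.

\smallskip
\emph{Step 3: $3^2{:}4$, $\fS_{3,3}$ and $3^2{:}D_8$.} The normal subgroup $E=3^2$ is inverted by an involution. This involution has trace zero on $V_E$ and has rank $8$. So $\rk E\le16$, and $N_E$ is no.~15. The group $G$ is faithful on $N_E$ and is larger than the saturation $\fA_{3,3}$. Hence the $2$-group $G/E$ acts nontrivially on the $3$-group $A_{N_E}$, and therefore on $A_{N_E}[3]\cong\rad(E)$. By Lemma~\ref{lem:length}(1), $\ell(N_G)\le4$. As $\sigma\ge3$, the group $G$ is standard, and the table gives a contradiction.

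\smallskip
\emph{Step 4: $3^2$ and $3^3$.} We prove a little more. \emph{Let $G$ have exponent $3$ and order at least $9$, with a central element $g$ of rank $12$. If $\sigma\ge5$, then $\sigma=5$ and $|G|=9$.} By Lemma~\ref{lem:three}(4) this covers $3^2$ and $3^3$.

Put $T=N^g$ and $[N:N_g\oplus T]=3^t$. The group $G/\langle g\rangle$ is faithful on $A_{N_g}$ by Lemma~\ref{lem:three}(3). So Lemma~\ref{lem:glue} gives $t\ge2$, and $|G|=9$ if $t=2$. The lattice $T$ is $3$-elementary of rank $10$, with $\ell(T)=2\sigma+2t-6$. Thus either $(\sigma,t)=(5,2)$, and we are done, or $\ell(T)=10$ and $t\le3$.

In the latter case $T=T'(3)$ with $T'$ even unimodular, and $A_T\cong T'/3T'$. Take $h\in G\setminus\langle g\rangle$. By Lemma~\ref{lem:glue}(2) for $T\subset N$, the endomorphism $h-1$ of $T'/3T'$ has rank at most $3$. Let $F=T'_h$ have rank $2j$ and determinant $3^a$. We have $2j=\rk\langle g,h\rangle-12\ge4$. The sublattice $(h-1)T'=(h-1)F^\vee$ of $F$ has index $3^{j-a}$ and contains $3F$. So the rank of $h-1$ modulo $3$ is $j+a$. Hence $F$ is even and positive definite, of rank $4$ and determinant at most $3$, or of rank $6$ and determinant $1$. No such lattice exists.

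\smallskip
\emph{Step 5: the other groups of order $27$.} By Steps 2 and 4, $G$ is extraspecial of exponent $3$, and a generator $z$ of its center does not have rank $12$. The space $V_z$ is a multiple of the faithful rational representation of dimension $6$, so $\rk z=18$. A noncentral element has rank $12$ on $V_z$, and rank $0$ or $2$ on its orthogonal complement. Rank $14$ does not occur. So all noncentral elements have rank $12$, and $S=N_G$ equals $N_z$. From $s(S)\le12$ and Lemma~\ref{lem:three}(1) we get $\ell(S)\ge7$.

A maximal even overlattice of $S$ has $\ell\le2$, and $z$ acts trivially on its discriminant group. By Lemma~\ref{lem:three}(1) it must contain a root. Hence $\Delta_e\ne\emptyset$ for some isotropic $e\in A_S$, and we apply Lemma~\ref{lem:triangle} with $L=S$. Since $1+z+z^2=0$ on $S$, the element $z$ rotates every triangle.

Suppose a noncentral element $g$ stabilizes a triangle. Then two of $g,gz,gz^2$ rotate it and lie in $K_e$, so $g,z\in K_e$. In that case the triangles span $V_z$. If there is no such $g$, then $G/\langle z\rangle$ permutes the triangles freely. Either way there are nine triangles, spanning $R\cong A_2^9$, and $z\in K_e$.

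Put $C=M/R\subset A_R=\BF_3^9$. Then $A_M=C^\perp/C$ has dimension $\ell(S)-2\ge5$, so $\dim C\le2$. Since $K_e$ is abelian, there is an element $g\notin K_e$. It permutes the triangles freely, so its fixed space in $A_R$ has dimension $3$. Thus $\dim(g-1)C^\perp\ge7-3>\dim C$. This contradicts the triviality of $g$ on $A_M$.

\smallskip
\emph{Step 6: $C_3\times C_6$.} Let $\iota$ be the involution, and choose generators $g,h$ of $3^2$ with $\rk g=12$. Decompose $N_g\otimes\BZ_3=F^+\oplus F^-$ under $\iota$, and correspondingly $A_{N_g}=A^+\oplus A^-$. We have $\dim A^\pm\le\frac12\rk F^\pm$, with equality since $\dim A_{N_g}=6$. Let $S=N_{g\iota}$. Then $S\otimes\BZ_3=(N_\iota\otimes\BZ_3)\oplus F^+$. So $S$ has rank $8+2\dim A^+$, and the $3$-part of $A_S$ is $A^+$.

If $\dim A^+\le3$, then $S$ is standard of rank at most $14$. The table has no such pair containing $C_6$. Hence $\dim A^-\le2$, and $\rO(A^-)$ has no element of order $3$. By Lemma~\ref{lem:three}(3), $h$ is nontrivial on $A^+$. Lemma~\ref{lem:glue}(3) gives $\sigma\le\sigma(S)-2$. Finally $\sigma(S)\le4$, by Lemma~\ref{lem:move}(1) and the bound for $C_6$.

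\smallskip
\emph{Step 7: $3^4$.} Let $P\cong3^3$ be the kernel of a character occurring in $V_G$. Then $\rk P\le18$. The ranks of the $13$ subgroups of order $3$ in $P$ add up to $9\rk P$. By Lemma~\ref{lem:three}(1) this forces $\rk P=18$, with exactly one subgroup $\langle z\rangle$ of rank $18$. So $S=N_P$ equals $N_z$. By Lemma~\ref{lem:move}(1) and Step 4 we have $\sigma(S)\le4$. Hence $\ell(S)\le6$, and $S$ is no.~35. The group $G$ is faithful on $S$, since its nontrivial elements have rank at least $12$. The saturation $3^{1+4}{:}2$ contains no $3^4$, so $G$ is nontrivial on $A_S$. Lemma~\ref{lem:glue}(3) gives $\sigma\le2$.
\end{proof}

\begin{lemma}\label{lem:seventeen}
Let $G$ be admissible on $N=N_\sigma$ with $s(N_G)\le17$. Then $G$ contains none of $C_7$, $C_8$, $C_3\times Q_8$ and the Frobenius group $5{:}4$. This applies to every non-standard $G$.
\end{lemma}

\begin{proof}
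A subgroup $O$ of order prime to $3$ is standard, with $\rk O=s(N_O)\le17$. Table~\ref{table} then excludes $C_7$, $C_8$ and $5{:}4$, and shows that $Q_8$ has rank $17$. By Corollary~\ref{cor:normal} and Lemma~\ref{lem:length}(2), a subgroup $C_3\times Q_8$ would be standard of rank $17$. The table excludes this too. If $G$ is not standard, then $\ell(N_G)\ge4$ by Proposition~\ref{prop:standard}, so $s(N_G)\le17$.
\end{proof}

\section{The Classification}\label{sec:proof}

\subsection{Subgroups of the Unitary Group}\label{subsec:unitary}
We recall some standard facts on $\PSU_4(3)$; see \cite{Atlas}. It has order $2^7\cdot3^6\cdot5\cdot7$, and its subgroups of order $5$ are self-centralizing. The maximal parabolic subgroups containing a fixed Borel subgroup are
\[
P_1=J\rtimes2.\fS_4,\qquad P_2=Y\rtimes\fA_6 .
\]

Here $J=3^{1+4}$ is extraspecial of exponent $3$, with center $Z$. The quotient $J/Z$ is a Hermitian plane over $\BF_9$, and the commutator map is the imaginary part of the Hermitian form. The group $2.\fS_4$ acts on $J/Z$ as the binary octahedral subgroup of $\SL_2(9)$, so its only involution $\iota$ acts as $-1$. The subgroup $2.\fA_4=\mathrm{SU}_2(3)$ centralizes $Z$, and the other elements invert $Z$.

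The group $Y=3^4$ is the nontrivial composition factor of the permutation module $\BF_3^6$. Thus a Klein four-group $T\le\fA_6$ acts on $Y$ by the regular representation, and its normalizer $\fS_4$ acts on the line $Y^T$ by the sign. Under $D_8$, the module $Y$ is the sum of the faithful plane and the two characters whose kernels are Klein four-groups. In particular $P_2$ contains $3^3{:}2^2$, $\fA_{4,3}$ and $3^2{:}D_8$. The product $JY$ is a Sylow $3$-subgroup, with normalizer $P_1\cap P_2$. Its elements outside $J\cup Y$ are regular unipotent, of order $9$.

By Theorem~\ref{thm:known}(3), the groups nos.~35, 68, 101, 109 embed in $\PSU_4(3)$, and no.~101 is $P_2$. The other three have a normal extraspecial subgroup of order $3^5$. The only such subgroup of $JY$ is $J$. Indeed, another one would have center $Z$, and would give an element of order $3$ in $\SL_2(9)$ that fixes a subgroup of index $3$ in $\BF_9^2$. So the three groups are preimages in $P_1$ of subgroups of $2.\fS_4$ of orders $2,4,8$. No.~68 contains no $C_{12}$ by Proposition~\ref{prop:small}, and no.~109 contains neither $C_8$ nor $C_3\times Q_8$ by Lemma~\ref{lem:seventeen}. Hence, if $\tau,\tau'$ are lifts of two disjoint transpositions, the three groups are
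\[
3^{1+4}{:}2=J\langle\iota\rangle,\qquad 3^{1+4}{:}4=J\langle\tau\rangle,\qquad 3^{1+4}{:}Q_8=J\langle\tau,\tau'\rangle .
\]
Let $1\neq x\in J$ be inverted by $\iota=\tau^2$. The commutator of $x$ and $\tau x\tau^{-1}$ is both fixed and inverted by $\tau$, so it is trivial. Therefore
\begin{equation}\label{eq:tau}
Z\langle\tau\rangle\cong Q_{12},\qquad\langle x,\tau\rangle\cong3^2{:}4,\qquad Z\langle x,\tau\rangle\cong3^3{:}4,
\end{equation}
where $\tau$ has eigenvalues $-1,\pm\sqrt{-1}$ on $3^3$.

\begin{lemma}\label{lem:parabolic}
Let $G\le\PSU_4(3)$ have a nontrivial normal $3$-subgroup, and suppose that $G$ contains neither $C_8$ nor $C_3\times Q_8$. Then $G$ embeds in $3^4{:}\fA_6$ or in $3^{1+4}{:}Q_8$.
\end{lemma}

\begin{proof}
By the Borel--Tits theorem we may assume $G\le P_1$. The image of $G$ in $\fS_4$ has no $4$-cycle. Suppose that it contains the normal Klein four-group. Then $G\cap J\ne1$, and $G$ has a subgroup $Q_8$ that centralizes $Z$ and preserves the Hermitian form. By hypothesis $Z\not\subset G$, so $G\cap J$ is abelian. Its image in $J/Z$ is a $Q_8$-stable $\BF_3$-plane, which spans $J/Z$ over $\BF_9$. On this plane the Hermitian form is symmetric and nondegenerate. But an orthogonal group of a plane over $\BF_3$ contains no $Q_8$, a contradiction.

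So the image of $G$ lies in a non-normal Klein four-group or in $\fS_3$. The preimages of these in $P_1$ are $3^{1+4}{:}Q_8$ and a Borel subgroup, and the latter embeds in $P_2$.
\end{proof}

For example, $3^2{:}Q_8\le\mathrm{PSL}_3(4)\le\PSU_4(3)$ embeds in $3^{1+4}{:}Q_8$.

\subsection{Two Non-Standard Actions}
Let $a$ be a root of $A_2$, and let $\theta$ be a rotation of $A_2$ of order $3$. We identify $A_2^\vee/A_2$ with $\BF_3$ so that $(\theta^j-1)a/3$ has class $j$.

\begin{proposition}\label{prop:ex3}
The group $3^3{:}2^2$ acts admissibly on $N_3$.
\end{proposition}

\begin{proof}
Let $T=2^2$ act on $\BF_3^3$ by even sign changes. Let $\Omega\subset\BF_3^3$ consist of the six vectors with one nonzero coordinate and the four vectors in the $T$-orbit of $(1,1,1)$. Let $C\subset\BF_3^\Omega$ be the space of restrictions of linear forms. A form with one, two or three nonzero coefficients has weight $6$, $6$ or $9$. So $C$ defines an even overlattice $F$ of $R=A_2^\Omega$ with no new roots, and $A_F=C^\perp/C\cong\BF_3^4$. Thus $M=F\oplus U\cong N_2$.

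Let $T$ permute the ten summands of $R$, and let $c\in C$ act by $w_c=(\theta^{c(\omega)})_{\omega\in\Omega}\in W(R)$. This gives a group $G\cong3^3{:}2^2$ acting on $M$ and fixing $U$. The $(-1)$-eigenspace of an involution of $T$ has dimension $4$ on $\BF_3^\Omega$, and dimension $2$ on each of $C$ and $\BF_3^\Omega/C^\perp$. Hence $T$ is trivial on $A_M$.

Take $u=(a,\dots,a)+u_0$, where $u_0\in U$ has norm $-2$, so that $(u,u)=18$. As in \eqref{eq:sub}, the lattice $N=\{v\in M\mid(v,u)\in3\BZ\}$ is isomorphic to $N_3$, and $N^\vee=M^\vee+\BZ\frac u3$. The group $T$ fixes $u$. So it preserves $N$ and is trivial on $M/N$, $A_M$ and $N^\vee/M^\vee$. As its order is prime to $3$, it is trivial on $A_N$.

For $c\in C$, the vector $y_c=(w_c-1)u/3$ has class $c$ in $A_R$, so it lies in $F$. In particular $w_c$ preserves $N$. The product $(y_c,u)$ is minus the weight of $c$, so $y_c\in N$. For $v\in M^\vee$ we have $(w_c-1)v\in R$ and $((w_c-1)v,u)=3(v,y_{-c})\in3\BZ$. Thus $w_c$ is trivial on $A_N$. Finally, $N_G\subset F\cap N$ is rootless, because a root of $R$ has product $\pm1$ or $\pm2$ with $u$.
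\end{proof}

\begin{proposition}\label{prop:ex4}
The group $Q_{12}$ acts admissibly on $N_4$.
\end{proposition}

\begin{proof}
Let no.~68, that is $J\langle\tau\rangle$, act on the Leech lattice. Then $\Lambda_J$ has rank $18$ and is a rationally irreducible representation of $J$. A generator $z$ of $Z$ has no fixed vector on it, so it is no.~35. By \cite[Table 1]{HM16}, the lattices $\Lambda^J$ and $\Lambda^{J\langle\tau\rangle}$ have ranks $6$ and $5$, and their $3$-adic symbols are $3^{+5}$ and $3^{-4}$. So $\tau$ acts on $A_{\Lambda^J}$ as a reflection whose $(-1)$-eigenline has symbol $3^{-1}$. This is the discriminant form of $A_2$.

Since $A_{\Lambda_J}$ is anti-isometric to $A_{\Lambda^J}$, we can glue $\Lambda_J$ and $A_2$ along this line. We get a lattice $F$ of rank $20$ and determinant $3^4$. A root of $F$ outside $A_2$ would have nonzero projections to both summands. Its $J$-orbit and $A_2$ would then generate an irreducible root lattice of rank $20$. This has determinant $21$ or $4$, so it cannot lie in $F$. Hence $F$ has only the six roots of $A_2$.

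Put $g=z\oplus\theta$. Extend $\tau$ to $A_2$ as minus the reflection in $a$. This extension fixes $a$, inverts $\theta$ and acts as $-1$ on $A_2^\vee/A_2$. So $G=\langle g,\tau\rangle\cong Q_{12}$ acts on $F$, trivially on $A_F$, and $g$ has no fixed vector.

The quotient $D=F/(g-1)F^\vee$ is an $\BF_3$-vector space. The class of $a$ in $D$ is fixed by $\tau$. It is nonzero, because $(g-1)^{-1}a$ generates $A_2^\vee/A_2$ and so does not lie in $F^\vee$. Choose a $\tau$-invariant linear form $\lambda$ on $D$ with $\lambda(a)\ne0$, and let $S\subset F$ be its kernel. Then $S$ is $G$-stable of determinant $3^6$. It contains none of the roots $\pm g^ia$.

Write $S^\vee=F^\vee+\BZ x$. From $(g-1)F^\vee\subset S$ we get $y=(g-1)x\in F$ by duality. Moreover $(y,x)=-\frac12(y,y)$ is an integer, so $y\in S$. Thus $g$ is trivial on $A_S$, and $S$ is $3$-elementary. The element $\tau$ is trivial on $F/S$, $A_F$ and $S^\vee/F^\vee$, hence on $A_S$. So $G$ is admissible on $S\oplus U(3)\cong N_4$.
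\end{proof}

\subsection{Non-Standard Groups}

\begin{proposition}\label{prop:nonstandard}
Let $G$ be admissible on $N_\sigma$ and not standard.
\begin{enumerate}
\item The group $G$ embeds in $3^4{:}\fA_6$ or $3^{1+4}{:}Q_8$.
\item If $\sigma\ge3$, then $G$ embeds in $3^{1+4}{:}4$ or $3^3{:}2^2$.
\item If $\sigma\ge4$, then $G$ embeds in $3^{1+4}{:}2$, $Q_{12}$ or $D_{12}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition~\ref{prop:descent} and Theorem~\ref{thm:known}(3), $G$ embeds in $\PSU_4(3)$, $2^2.\fA_{4,4}$ or $2^4{:}\fS_{3,3}$. The last two are $\{2,3\}$-subgroups of $M_{23}$ \cite[Table 1, nos.~112, 121]{HM16}. Lemma~\ref{lem:seventeen} applies to $G$.

Suppose first that $G$ has a nontrivial normal $3$-subgroup. By Lemma~\ref{lem:parabolic} it suffices to embed $G$ in $\PSU_4(3)$. The normalizers of the nontrivial $3$-subgroups of $M_{23}$ are $\fA_{5,3}$ and $3^2{:}\mathrm{SD}_{16}$ \cite{Atlas}. Their $\{2,3\}$-subgroups without elements of order $8$ embed in $\fA_{4,3}$, $3^2{:}D_8$ or $3^2{:}Q_8$. These are all subgroups of $\PSU_4(3)$.

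Now suppose that $G$ has no nontrivial normal $3$-subgroup. By Corollary~\ref{cor:normal}, its Fitting subgroup is $1$, $C_2$ or $2^2$. The generalized Fitting subgroup $F^*$ contains its own centralizer. So if $F^*$ is the Fitting subgroup, then $G\le\fS_4\le\fA_6$. Otherwise $G\le\PSU_4(3)$, and a quasisimple component of $G$ has order divisible by $5$. Subgroups of order $5$ are self-centralizing, so $F^*$ is simple of order $2^a3^b5$. By Brauer \cite{Bra68}, such a group is $\fA_5$, $\fA_6$ or $\PSU_4(2)$. The last contains $5{:}4$ and is excluded. In the other cases the normalizer in $G$ of a subgroup of order $5$ is $D_{10}\le F^*$. The Frattini argument gives $G=F^*\le\fA_6$.

\smallskip
(2) Now $G$ contains none of the groups in Proposition~\ref{prop:small}(4). By Corollary~\ref{cor:normal} it has no normal subgroup $2^2$.

Let $G\le3^{1+4}{:}Q_8$. Its Sylow $2$-subgroups are cyclic. So $G$ is conjugate in $P_1$ to a subgroup of $J\langle\tau\rangle$, unless it has an element of order $4$ centralizing $Z$. In that case $Z\not\subset G$, as there is no $C_{12}$. Then $G\cap J$ is abelian of order $1$ or $9$. So $G$ embeds in $3^2{:}4$, and we conclude by \eqref{eq:tau}.

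Let $G\le3^4{:}\fA_6$. Put $B=G\cap Y$, and let $T$ be the image of $G$ in $\fA_6$. We have $\dim B\le3$ and $5\nmid|T|$. The possibilities are as follows.

\emph{$T$ has a nontrivial normal $3$-subgroup.} We may assume $G\le P_1\cap P_2$. The group $G\cap JY$ has exponent $3$, so it is contained in $J\cup Y$, and hence in $J$ or in $Y$. It is not contained in $Y$. So $G$ is conjugate to a subgroup of $J\langle\tau\rangle$.

\emph{$T$ is $\fA_4$ or $\fS_4$.} Let $T_0$ be its normal Klein four-group. The complement of $Y^{T_0}$ in $Y$ is irreducible under $\fA_4$ and is the regular representation of $C_3$. If $B$ contained it, then $G$ would have an element of order $9$. So $B\subset Y^{T_0}$, and $G$ has a normal subgroup $2^2$. This is excluded.

In the remaining cases $T$ is a $2$-group and $G=B\rtimes T$. Since there is no $C_3\times C_6$, each involution fixes at most a line in $B$.

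\emph{$T=D_8$.} As there is no $3^2{:}D_8$, the central involution is trivial on $B$. So $\dim B\le1$, and one of the Klein four-groups is normal in $G$. This is excluded.

\emph{$T=2^2$.} If $B^T\ne0$, then $B=B^T$ and $T$ is normal, which is excluded. So $B$ is a sum of distinct nontrivial characters, and $G\le3^3{:}2^2$.

\emph{$T$ is cyclic.} Its involution, if there is one, fixes at most a line and inverts at most a plane in $B$. An element of order $4$ has no fixed vector in $Y$. So $G$ embeds in the group $3^3{:}4$ of \eqref{eq:tau}.

\smallskip
(3) If $4\nmid|G|$, then (2) and \eqref{eq:tau} show that $G$ embeds in $3^{1+4}{:}2$. Let $4\mid|G|$. By Proposition~\ref{prop:small}(3), $G$ contains neither $\fS_{3,3}$ nor $3^2{:}4$. If $G\le3^3{:}2^2$, this gives $|G\cap3^3|\le3$, so $G$ embeds in $D_{12}$. If $G\le J\langle\tau\rangle$, we may assume $\tau\in G$. By \eqref{eq:tau}, no nontrivial element of $G\cap J$ is inverted by $\iota$. Hence $G\cap J\le Z$, and $G\le Q_{12}$.
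\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known} we must determine the admissible subgroups of $\rO(N_\sigma)$ for $\sigma\ge2$. The groups $3^3{:}2^2$ and $Q_{12}$ occur in their rows by Propositions~\ref{prop:ex3} and~\ref{prop:ex4}. Every other group in row $\sigma$ appears in Table~\ref{table} with $\sigma(S)\ge\sigma$, so it occurs by Lemma~\ref{lem:move}(1).

Conversely, let $G$ be admissible on $N_\sigma$. If $G$ is standard, it lies in a group of Table~\ref{table} with $\sigma(S)\ge\sigma$. Each such group embeds in a group of row $\sigma(S)$, by the inclusions recorded in the appendix. Each group in a row embeds in a group of the preceding row; the inclusions that are not evident were given in \S\ref{subsec:unitary}. This settles the standard case.

Let $G$ be non-standard. Proposition~\ref{prop:nonstandard} covers $\sigma\le4$, and for $\sigma\ge5$ it shows that $G$ is a $\{2,3\}$-group. By Proposition~\ref{prop:small}, the order of $G$ then divides $18$, and $G$ has no element of order $6$ or $9$. So $G$ embeds in $\fA_{3,3}$. The rows $\sigma\ge6$ follow from Proposition~\ref{prop:small}(1).
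\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonleech}]
Part (1) is Proposition~\ref{prop:nonstandard}(1). In (2), let $S$ be the coinvariant lattice. It is not standard by Table~\ref{table}, so $\ell(S)\ge\sigma+2$. The only H\"ohn--Mason lattices with $\ell\ge6$ are nos.~4 and 22, whose groups have orders $3$ and $6$. This settles $Q_{12}$.

Let $G=3^3{:}2^2$. If its subgroup $3^3$ had rank at most $18$, it would contain a unique subgroup of order $3$ and rank $18$, as in Step 7 of \S\ref{sec:small}. That subgroup would be normal in $G$, hence inverted by an involution. This is impossible, since involutions have rank $8$. So $\rk S\ge20$ and $\rk S+\ell(S)\ge25$, whereas this sum is at most $24$ for a primitive sublattice of $\Lambda$.
\end{proof}

\appendix
\section{Standard Pairs and Their Artin Invariants}\label{appendix}

We compute $\sigma(S)$ for the pairs listed for $p=3$ in \cite[Table 1]{WZ24}. Put $s=s(S)$. If $s$ is odd, then $\sigma(S)=(21-s)/2$. If $s$ is even, then $\sigma(S)$ is $10-s/2$ or $11-s/2$ according as $\ol S$ is split or not. Let $d$ be the prime-to-$3$ part of $|A_S|$, and let $\epsilon$ be the product of the signs at $3$ and $9$ in the tabulated symbol, which refers to the negative definite lattice. Comparing determinants shows that, for even $s$, the space $\ol S$ is split exactly when
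\[
(-1)^{\rk S+s/2}\,\epsilon d\equiv1\pmod3 .
\]
In Table~\ref{table} a superscript $+$ means split and $-$ means non-split. The pairs omitted have $\sigma(S)=1$. They are nos.~43, 53, 55, 74, 76, 82, 87, 118, 121, with $s=18^+$, and nos.~69, 70, 77, 102, 106, 108, 112, 119, 163, with $s=19$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{|r|l|c|l|c||r|l|c|l|c|}
\hline
\text{No.}&\text{Group}&\rk&s&\sigma(S)&\text{No.}&\text{Group}&\rk&s&\sigma(S)\\ \hline
1&1&0&0^+&10&17&C_2\times D_8&16&16^+&2\\
4&C_3&12&6^-&8&20&D_{10}&16&16^+&2\\
2&C_2&8&8^+&6&26&2^2\wr C_2&17&17&2\\
7&\fS_3&14&9&6&28&Q_8*Q_8&17&17&2\\
15&\fA_{3,3}&16&11&5&31&Q_8&17&17&2\\
3&2^2&12&12^+&4&37&4^2.\fA_4&18&18^-&2\\
6&2^3&14&14^-&4&38&2^4{:}\fS_3&18&17&2\\
9&C_4&14&14^-&4&44&\fA_5&18&17&2\\
18&D_{12}&16&12^+&4&45&C_2\times\fS_4&18&16^+&2\\
19&\fA_4&16&14^-&4&52&7{:}3&18&18^-&2\\
35&3^{1+4}{:}2&18&13&4&72&\fA_6&19&17&2\\
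10&2^4&15&15&3&73&\fA_{4,4}&19&17&2\\
13&D_8&15&15&3&84&3^2{:}Q_8&19&17&2\\
24&2^4{:}3&17&16^-&3&85&3^2{:}D_8&19&16^+&2\\
29&\fS_4&17&15&3&101&3^4{:}\fA_6&20&17&2\\
39&\fA_{4,3}&18&15&3&109&3^{1+4}{:}Q_8&20&17&2\\
46&3^2{:}4&18&15&3&&&&&\\
47&\fS_{3,3}&18&14^+&3&&&&&\\
68&3^{1+4}{:}4&19&15&3&&&&&\\ \hline
\end{array}
\]
\caption{Standard saturated pairs with $\sigma(S)\ge2$}\label{table}
\end{table}

No.~38 is the fibre product of two copies of $\fS_4$ over $\fS_3$, and no.~24 is its subgroup of index $2$; see \cite[Table 10.2]{Has12} for the identification of these groups. The following inclusions of abstract groups are used in the proof of Theorem~\ref{thm:main}.
\begin{itemize}
\item For $\sigma(S)=2$: nos.~17, 26, 38, 45 lie in $\fA_{4,4}$; nos.~20, 44, 72, 85 lie in $3^4{:}\fA_6$; nos.~31, 84 lie in $3^{1+4}{:}Q_8$.
\item For $\sigma(S)=3$: no.~10 lies in $2^4{:}3$; nos.~13, 29 lie in $\fA_{4,3}$; no.~46 lies in $3^{1+4}{:}4$; no.~47 lies in $3^3{:}2^2$.
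\item For $\sigma(S)\ge4$: no.~3 lies in $2^3$; no.~9 lies in $Q_{12}$; no.~2 lies in $\fS_3$.
\end{itemize}

\begin{thebibliography}{GHV12}

\bibitem[Atlas]{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson.
\newblock {\em Atlas of finite groups}.
\newblock Oxford University Press, 1985.

\bibitem[BL18]{BL18}
D.~Bragg and M.~Lieblich.
\newblock Twistor spaces for supersingular K3 surfaces.
\newblock arXiv:1804.07282.

\bibitem[Bra68]{Bra68}
R.~Brauer.
\newblock On simple groups of order $5\cdot3^a\cdot2^b$.
\newblock {\em Bull. Amer. Math. Soc.}, 74:900--903, 1968.

\bibitem[DK09]{DK09}
I.~Dolgachev and J.~Keum.
\newblock Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic.
\newblock {\em Ann. of Math.}, 169:269--313, 2009.

\bibitem[GHV12]{GHV12}
M.~R. Gaberdiel, S.~Hohenegger, and R.~Volpato.
\newblock Symmetries of K3 sigma models.
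\newblock {\em Commun. Number Theory Phys.}, 6:1--50, 2012.

\bibitem[Has12]{Has12}
K.~Hashimoto.
\newblock Finite symplectic actions on the K3 lattice.
\newblock {\em Nagoya Math. J.}, 206:99--153, 2012.

\bibitem[HM16]{HM16}
G.~H\"ohn and G.~Mason.
\newblock The 290 fixed-point sublattices of the Leech lattice.
\newblock {\em J. Algebra}, 448:618--637, 2016.

\bibitem[Kon85]{Kon85}
T.~Kondo.
\newblock The automorphism group of Leech lattice and elliptic modular functions.
\newblock {\em J. Math. Soc. Japan}, 37:337--362, 1985.

\bibitem[LS21]{LS21}
C.~H. Lam and H.~Shimakura.
\newblock Extra automorphisms of cyclic orbifolds of lattice vertex operator algebras.
\newblock arXiv:2103.08085.

\bibitem[MM25]{MM25}
L.~Marquand and S.~Muller.
\newblock Finite groups of symplectic birational transformations of IHS manifolds of OG10 type.
\newblock {\em Forum Math. Sigma}, 13, 2025.

\bibitem[Muk88]{Muk88}
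S.~Mukai.
\newblock Finite groups of automorphisms of K3 surfaces and the Mathieu group.
\newblock {\em Invent. Math.}, 94:183--221, 1988.

\bibitem[Nik79]{Nik79}
V.~V. Nikulin.
\newblock Integral symmetric bilinear forms and some of their applications.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 43:111--177, 1979.

\bibitem[Nuk26]{Nuk26}
H.~Nukui.
\newblock Classification of finite symplectic automorphism groups of K3 surfaces in characteristic 5.
\newblock arXiv:2612.51070.

\bibitem[Ogu83]{Ogu83}
A.~Ogus.
\newblock A crystalline Torelli theorem for supersingular K3 surfaces.
\newblock In {\em Arithmetic and geometry, II}, pages 361--394. Birkh\"auser, 1983.

\bibitem[OS24]{OS24}
H.~Ohashi and M.~Sch\"utt.
\newblock Finite symplectic automorphism groups of supersingular K3 surfaces.
\newblock arXiv:2405.06341.

\bibitem[RS81]{RS81}
A.~N. Rudakov and I.~R. Shafarevich.
\newblock Surfaces of type K3 over fields of finite characteristic.
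\newblock {\em Itogi Nauki i Tekhniki, Sovrem. Probl. Mat.}, 18:115--207, 1981.

\bibitem[Vin75]{Vin75}
E.~B. Vinberg.
\newblock Some arithmetical discrete groups in Loba\v{c}evski\u{\i} spaces.
\newblock In {\em Discrete subgroups of Lie groups and applications to moduli}, pages 323--348. Oxford University Press, 1975.

\bibitem[WZ24]{WZ24}
B.~Wang and Z.~Zheng.
\newblock Finite groups of symplectic automorphisms of supersingular K3 surfaces in odd characteristics.
\newblock arXiv:2406.14499.

\bibitem[WZ26]{WZ26}
B.~Wang and Z.~Zheng.
\newblock Finite symplectic automorphism groups of K3 surfaces in characteristic seven.
\newblock arXiv:2610.25251.

\bibitem[Zhe25]{Zhe25}
Z.~Zheng.
\newblock A lemma on Leech-like lattices.
\newblock arXiv:2507.10414.

\end{thebibliography}

\end{document}
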